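\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact Merging of the Atomic and Molecular Transitions in Coupled Bosonic Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherently coupled atoms and molecules in two dimensions are described by two XY models, with couplings $J_a$ and $J_m$, joined by a conversion term $C\cos(\phi^m-2\phi^a)$. Simulations indicate that the two species quasi-condense at different temperatures when molecules dominate, and at the same temperature otherwise. We prove that the two temperatures coincide exactly over an extended part of the phase diagram. For every $C>0$, molecules and atom pairs have the same correlation length and the same decay exponent, and atoms cannot quasi-condense without molecules. When $J_a/J_m$ exceeds a threshold independent of $C$, molecules cannot quasi-condense without atoms either. At $C=\infty$, where the model becomes the generalized XY model, the atomic and molecular correlations obey $G_a^4\le G_m\le G_a$ on every graph and at every temperature if $J_a\ge J_m$. This threshold is optimal for the inequality, and it improves the previously known condition $J_a\ge4J_m$. On the square lattice at $C=\infty$ the transitions coincide down to $J_a/J_m=10/11$.
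\end{abstract}

\maketitle

\section{Introduction}

In an ultracold Bose gas, a Feshbach resonance or a photo-association laser converts pairs of atoms into molecules without loss of coherence. The conversion ties the molecular phase to twice the atomic phase. Molecular order therefore fixes the atomic phase only modulo $\pi$, and a purely molecular superfluid becomes possible \cite{RPW,Romans}. In two dimensions neither species condenses at positive temperature. Each may instead acquire algebraic correlations, as happens below a Berezinskii-Kosterlitz-Thouless (BKT) transition.

De Forges de Parny, Ran\c{c}on and Roscilde \cite{FRR} studied this situation by Monte Carlo simulation of a double XY model. They found two transitions on the molecular side of the resonance, and a single one at resonance and on the atomic side. These two findings differ in difficulty. To separate two transitions, rough bounds on each of them are enough. No estimate of finite accuracy can show that they coincide, because a narrow intermediate phase always remains possible.

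In this paper we prove the coincidence, by comparing the atomic and molecular correlations with each other at the same parameters. The comparisons hold through the critical region, and require no knowledge of the position or nature of the critical point. At finite conversion strength we treat the atomic side of the resonance. At infinite conversion strength we reach the resonance itself and go slightly past it, using the log-concavity of the number of integer flows in a network.

Section~\ref{s.model} defines the model and reviews earlier work. Section~\ref{s.tools} introduces the observables and the standard inequalities that we use, and Sec.~\ref{s.overview} states the results. The molecular, atomic and resonant regimes are treated in Secs.~\ref{s.mol}, \ref{s.atom} and \ref{s.res}. Section~\ref{s.concl} lists what remains open, and three auxiliary arguments are given in the appendices.

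\section{Model Hamiltonians and earlier results}
\label{s.model}

\subsection{Double XY model}

Each site $u$ of a finite graph carries two angles $\phi^a_u$ and $\phi^m_u$. With $\phi_{uv}=\phi_u-\phi_v$, the Hamiltonian of Ref.~\onlinecite{FRR} is
\begin{align}
\mathcal H={}&-\sum_{\langle uv\rangle}\left(J_a\cos\phi^a_{uv}+J_m\cos\phi^m_{uv}\right)\nonumber\\
&-C\sum_u\cos(\phi^m_u-2\phi^a_u).
\label{e.H}
\end{align}
All couplings are positive. We write $j=J_a/J_m$, $c=C/J_m$, $K_{a}=J_{a}/T$, $K_m=J_m/T$ and $\kappa=C/T$.

It is convenient to use the variables $\varphi_u=\phi^a_u$ and $\Omega_u=\phi^m_u-2\phi^a_u$, with $\Omega_u$ taken in $[-\pi,\pi]$. The conversion term then defines a single-site probability measure $d\nu\propto e^{\kappa\cos\Omega}d\Omega$, and we set
\begin{equation}
\rho=\int\cos\Omega\,d\nu=I_1(\kappa)/I_0(\kappa)>0.
\end{equation}
In the limit $C=\infty$ we have $\Omega_u=0$ and $\rho=1$. What remains is the $\varphi/2\varphi$ model, or generalized XY model, with bond weight
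\begin{equation}
w(\varphi_{uv})=\exp\left(K_a\cos\varphi_{uv}+K_m\cos2\varphi_{uv}\right).
\label{e.w}
\end{equation}
It is usually parametrized by $\Delta=j/(1+j)$.

\subsection{Symmetries and expected phases}

The Hamiltonian is invariant under the rotation $(\phi^a,\phi^m)\to(\phi^a+\theta,\phi^m+2\theta)$ and under reversal of all angles. The rotation by $\theta=\pi$ acts on the atoms alone. One therefore expects a normal phase, a phase ${\rm SF_m}$ in which only molecules have algebraic correlations, and a phase ${\rm SF_{am}}$ in which both species do. A purely atomic phase ${\rm SF_a}$ exists at $C=0$, and is expected to disappear for any $C>0$.

\subsection{Previous studies and related models}

At $c=2$, the simulations of Ref.~\onlinecite{FRR} place the end of the ${\rm SF_m}$ phase between $j=0.7$ and $0.8$. The same work argues, from the renormalization group and from finite-size extrapolation, that molecules inherit the correlations of atom pairs for any $c>0$.

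The $\varphi/2\varphi$ model goes back to Korshunov \cite{Korshunov} and to Lee and Grinstein \cite{LG}. Tensor-network calculations place the junction of its transition lines near $\Delta\simeq0.33$ \cite{SZ}. Close to the junction, the single transition may be of Ising rather than BKT type \cite{SLF,Samlodia}.

The rigorous results known to us concern $C=\infty$. The existence of the ${\rm SF_m}$ (nematic) phase at small $\Delta$ follows from a comparison argument of Pfister \cite{Pfister}. Plaga \cite{Plaga} recently strengthened it, and showed that delocalization of the dual height function excludes exponential decay of the nematic correlation.

The closest result to ours is due to Yuan \cite{Yuan}, who used the cluster representation of Dub\'edat and Falconet \cite{DF}. For $\Delta\ge4/5$, that is $j\ge4$, Yuan bounded the molecular correlation by a constant times the atomic one, on any graph. This shows that molecules cannot order first. The value $j=4$ is a natural limit for that method, since below it the weight \eqref{e.w} is no longer monotone on $[0,\pi]$ and the embedded Ising model is no longer ferromagnetic.

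\section{Correlation-inequality approach and observables}
\label{s.tools}

For two distinct sites $x,y$, the correlations of atoms, atom pairs and molecules are
\begin{gather}
G_a=\langle\cos\phi^a_{xy}\rangle,\qquad G_{aa}=\langle\cos2\phi^a_{xy}\rangle,\nonumber\\
G_m=\langle\cos\phi^m_{xy}\rangle.
\end{gather}
They are special cases of $\Gamma(q)=\langle\cos(q\cdot\phi)\rangle$, where $\phi$ lists all the angles and $q$ is an integer vector.

The Boltzmann weight has the form
\begin{equation}
W(\phi)=\exp\sum_kK_k\cos(k\cdot\phi),\qquad K_k\ge0,
\label{e.ferro}
\end{equation}
with finitely many integer vectors $k$. For such weights, Ginibre's inequalities \cite{Ginibre} state that $\Gamma(q)$ is nonnegative and nondecreasing in every $K_k$. In particular the correlations have infinite-volume limits with free boundary conditions, and inequalities proved on finite graphs pass to these limits.

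On the infinite square lattice, with $r=|x-y|$, we define
\begin{equation}
\frac1{\xi_\alpha}=\liminf_{r\to\infty}\frac{-\ln G_\alpha}{r},\quad
\eta_\alpha=\liminf_{r\to\infty}\frac{-\ln G_\alpha}{\ln r}.
\end{equation}
The transition temperature $T_\alpha$ is the infimum of the temperatures at which $G_\alpha$ decays exponentially. We say that the transitions are \emph{merged} if the following two statements hold at every temperature:
\begin{itemize}
\item $G_a$ decays exponentially if and only if $G_m$ does;
\item $G_a$ is bounded below by a power law if and only if $G_m$ is.
\end{itemize}
This implies $T_a=T_m$, and excludes both ${\rm SF_m}$ and ${\rm SF_a}$.

Monotonicity gives two standard comparisons with the XY and Ising models \cite{Ginibre,AS}:
\begin{equation}
G^{\rm XY}_{K_a}\le G_a\le G^{\rm Is}_{K_a},\qquad
G^{\rm XY}_{K_m}\le G_m\le G_m\big|_{C=\infty}.
\label{e.comp}
\end{equation}
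The lower bounds follow by setting $C=0$. For the Ising bound, add $h\sum_u\cos2\phi^a_u$ to $\ln W$ and let $h\to\infty$. The atomic angles are then confined to $\{0,\pi\}$ and decouple from the molecules.

On the square lattice, $G^{\rm Is}_K$ decays exponentially for $K<K_{\rm Is}=\frac12\ln(1+\sqrt2)=0.4406\ldots$ \cite{MW}. The XY model has a finite critical coupling $K_{\rm XY}$, and $G_K^{\rm XY}\ge1/(8r)$ for $K\ge K_{\rm XY}$ \cite{FS,EL}. The published numerical value is $1/K_{\rm XY}\simeq0.89$; no proof below depends on it.

\section{Overview of the phase diagram}
\label{s.overview}

The first result holds in all regimes. It excludes the ${\rm SF_a}$ phase, and shows that molecules behave like atom pairs however weak the conversion is.

\begin{theorem}
\label{t.lock}
On any finite graph, for $0<C\le\infty$ and every integer $N\ge1$,
\begin{gather}
G_{aa}\ge G_a^4,\label{e.four}\\
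G_m\ge\rho^{2N+2}G_{aa}^{1+1/N},\quad
G_{aa}\ge\rho^{2N+2}G_m^{1+1/N}.\label{e.lock}
\end{gather}
Hence, on the square lattice, $T_a\le T_m$ and
\begin{equation}
\xi_m=\xi_{aa}\ge\xi_a/4,\qquad\eta_m=\eta_{aa}\le4\eta_a.
\label{e.exp}
\end{equation}
\end{theorem}

The reverse inequality $T_m\le T_a$ fails in the molecular regime (Sec.~\ref{s.mol}). The next two results establish it in the atomic regime and, for $C=\infty$, in the resonant regime.

\begin{theorem}
\label{t.atom}
There is an absolute constant $A$ such that the transitions on the square lattice are merged whenever $c>0$, $j>4$ and
\begin{equation}
j\,(j+c)\,(1-4/j)^{32}\ge A.
\label{e.region}
\end{equation}
In particular they are merged for all $c>0$ once $j$ exceeds an absolute constant, and for each $j>4$ once $c$ is large enough.
\end{theorem}

\begin{theorem}
\label{t.res}
Let $C=\infty$. On any finite graph,
\begin{equation}
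G_a^4\le G_m\le G_a
\label{e.main}
\end{equation}
holds at all temperatures if $j\ge1$, and more generally if
\begin{equation}
K_m\le K_a\left[1+\tfrac14\min(K_a,3)\right].
\label{e.cond}
\end{equation}
On the square lattice the transitions are merged for all $j\ge10/11$, that is for $\Delta\ge10/21$.
\end{theorem}

Table~\ref{tab} compares Theorem~\ref{t.res} with what was known for the $\varphi/2\varphi$ model.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
Range & Statement & Source\\ \hline
$\Delta\ge4/5$ & $G_m\le{\rm const}\times G_a$, any graph & Ref.~\onlinecite{Yuan}\\
$\Delta\ge1/2$ & $G_a^4\le G_m\le G_a$, any graph & Theorem~\ref{t.res}\\
$\Delta\ge10/21$ & $T_a=T_m$, square lattice & Theorem~\ref{t.res}\\
$\Delta\gtrsim0.33$ & $T_a=T_m$, numerical evidence & Ref.~\onlinecite{SZ}
\end{tabular}
\end{ruledtabular}
\caption{Absence of the molecular superfluid at $C=\infty$.}
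\label{tab}
\end{table}

\section{Molecular regime: $j\ll1$}
\label{s.mol}

This regime needs only the classical comparison argument \cite{Pfister,Plaga}, which we include to complete the phase diagram. By Eq.~\eqref{e.comp}, $G_a$ decays exponentially while $G_m\ge1/(8r)$ throughout the window
\begin{equation}
J_a/K_{\rm Is}<T\le J_m/K_{\rm XY}.
\end{equation}
For every $c$, there are therefore two distinct transitions when $j<K_{\rm Is}/K_{\rm XY}\simeq0.39$, that is $\Delta\lesssim0.28$. Some lower bound on $j$ is thus necessary in Theorems~\ref{t.atom} and \ref{t.res}.

\section{Atomic regime: $j\gg1$}
\label{s.atom}

\subsection{Atomic order implies molecular order}

For any weight of the form \eqref{e.ferro} and any integer vectors $p,q$,
\begin{equation}
\Gamma(p)^2\,\Gamma(q)^2\le\Gamma(p+q)\,\Gamma(p-q).
\label{e.par}
\end{equation}
This is the analogue for rotators of the inequality of Regev and Stephens-Davidowitz for Gaussians on lattices \cite{RSD}. It follows from Ginibre's duplication of variables and the Cauchy-Schwarz inequality (Appendix~\ref{a.par}), and we claim no novelty for the idea.

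\begin{proof}[Proof of Theorem~\ref{t.lock}]
Taking $p=q$ with $p\cdot\phi=\phi^a_{xy}$ gives Eq.~\eqref{e.four}.

Now let $q\cdot\phi=\pm(\Omega_x-\Omega_y)$. Lowering $J_a$ and $J_m$ to zero shows that $\Gamma(q)\ge\rho^2$. Fix $p$ with $\Gamma(p)>0$, and put $g_n=-\ln\Gamma(p+nq)\ge0$ and $\lambda=-\ln\rho$. By Eq.~\eqref{e.par} and induction, all $g_n$ are finite and
\begin{equation}
g_{n+1}-2g_n+g_{n-1}\le4\lambda.
\end{equation}
Hence $g_{1-i}-g_{-i}\ge g_1-g_0-4\lambda i$ for $i\ge1$. Summing over $i=1,\dots,N$ and using $g_{-N}\ge0$, we get
\begin{equation}
g_0\ge N(g_1-g_0)-2\lambda N(N+1).
\end{equation}
This says that $\Gamma(p+q)\ge\rho^{2N+2}\Gamma(p)^{1+1/N}$, which is also trivially true if $\Gamma(p)=0$. Since $\phi^m_{xy}=2\phi^a_{xy}+\Omega_x-\Omega_y$, the two signs of $q$ give the two inequalities \eqref{e.lock}.

To obtain Eq.~\eqref{e.exp}, take logarithms and let $r\to\infty$ and then $N\to\infty$. Finally $\xi_a\le4\xi_m$ implies $T_a\le T_m$.
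\end{proof}

Reference~\onlinecite{FRR} reports a deviation from the spin-wave relation $\eta_a=\eta_m/4$ just below the Ising transition. Equation~\eqref{e.exp} does not decide whether the deviation survives at infinite size, but it allows only the sign $\eta_a>\eta_m/4$.

\subsection{Molecular order implies atomic order}

For $C=\infty$ and $j>4$, the signs of $\sin\varphi_u$ form a ferromagnetic Ising model once the cosines are fixed. This is Wolff's embedding \cite{Wolff}, which also underlies Refs.~\onlinecite{DF,Yuan}. At finite $C$ it breaks down, because the atomic coupling vanishes where $\sin\varphi_u=0$ and the molecular one need not. We show that the required positivity is restored when the angles are integrated over suitable finite regions.

\begin{proposition}
\label{p.finite}
Consider a finite box of the square lattice, with $K_a>4K_m$. Set
\begin{align}
M&=e^{K_a+K_m}\max\left\{K_a+4K_m,\frac1{K_a-4K_m}\right\}\ge1,\nonumber\\
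\delta&=2K_me^{2K_m}\left(\int\Omega^4\,d\nu\right)^{1/4}.
\end{align}
If $1600\,M^8\sqrt\delta\le1$, then $G_m\le16\,G_a$.
\end{proposition}

\begin{proof}
Define
\begin{equation}
O_x=\sin\phi^a_x+\tfrac14\sin\phi^m_x,\quad
O_y=\sin\phi^a_y-\tfrac14\sin\phi^m_y,
\end{equation}
and $O_u=1$ at all other sites. By rotation invariance, $\langle O_xO_y\rangle=\frac12G_a-\frac1{32}G_m$. We must show that this is nonnegative.

We use the product measure $d\mu=\prod_u(d\varphi_u/2\pi)\,d\nu(\Omega_u)$ and two elementary facts. First, for $u=x,y$,
\begin{equation}
\int O_u\,d\nu(\Omega_u)=\left(1\pm\tfrac\rho2\cos\varphi_u\right)\sin\varphi_u,
\label{e.O}
\end{equation}
where the bracket is even and at least $1/2$. Second, if $F(\varphi)\ge0$ is even in each angle separately, then for all integers $m_u\ge0$,
\begin{equation}
\int F\prod_u\sin^{m_u}\!\varphi_u\;d\varphi\ge0.
\label{e.rule}
\end{equation}
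Indeed, the integral vanishes unless every $m_u$ is even.

\emph{Step 1: expansion around $C=\infty$.}
Relative to $\mu$, the Boltzmann weight is proportional to $\prod_bw_b(1+f_b)$. Here $b=uv$ runs over bonds, $w_b=w(\varphi_{uv})$, and
\begin{equation}
1+f_b=e^{K_m[\cos(2\varphi_{uv}+\Omega_u-\Omega_v)-\cos2\varphi_{uv}]}.
\end{equation}
We have $|f_b|\le K_me^{2K_m}(|\Omega_u|+|\Omega_v|)$, and this bound has $L^4(\mu)$ norm at most $\delta$. The bonds split into four classes of pairwise disjoint bonds, and the bounds are independent within a class. H\"older's inequality thus gives $\int\prod_{b\in B}|f_b|\,d\mu\le\delta^{|B|}$ for every set $B$ of bonds.

For a connected set $R$ of sites, let $\zeta_R=\sum_B\prod_{b\in B}f_b$, summed over the sets $B$ whose set of endpoints is exactly $R$. There are at most $4^{|R|}$ such sets, and each has $|B|\ge|R|/2$. Since $\delta\le1$,
\begin{equation}
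\int|\zeta_R|\,d\mu\le(4\sqrt\delta)^{|R|}.
\label{e.zeta}
\end{equation}

Let $\mathcal C(X)$ denote the connected components of a set $X$ of sites. Expanding the product gives $\prod_b(1+f_b)=\sum_X\prod_{R\in\mathcal C(X)}\zeta_R$. Put $\epsilon=1/60$, write $\zeta_R=(\epsilon^{|R|}+\zeta_R)-\epsilon^{|R|}$, and expand again:
\begin{gather}
\prod_b(1+f_b)=\sum_X\Xi_X\prod_{R\in\mathcal C(X)}\left(\epsilon^{|R|}+\zeta_R\right),\\
\Xi_X=\sum_Y\prod_{R\in\mathcal C(Y)}\left(-\epsilon^{|R|}\right).
\label{e.Xi}
\end{gather}
Here $Y$ runs over the sets of sites that neither meet nor neighbor $X$. The numbers $\Xi_X$ are positive (Appendix~\ref{a.Xi}). It is therefore enough to show that each $X$ contributes a nonnegative amount to $\langle O_xO_y\rangle$.

\emph{Step 2: reduction to one component.}
Write $\ln w_b=U+VS$, with
\begin{align}
S&=\sin\varphi_u\sin\varphi_v,\nonumber\\
U&=K_a\cos\varphi_u\cos\varphi_v+K_m\cos2\varphi_u\cos2\varphi_v,\nonumber\\
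V&=K_a+4K_m\cos\varphi_u\cos\varphi_v.
\end{align}
Then
\begin{equation}
w_b=h_b^{(0)}+h_b^{(1)}\sin\varphi_u\sin\varphi_v,
\label{e.parity}
\end{equation}
where $h^{(0)}_b=e^U\cosh(VS)$ and $h_b^{(1)}=e^U\sinh(VS)/S$ are even in each angle. They satisfy $e^U\le h_b^{(0)}\le\max w$ and $Ve^U\le h_b^{(1)}\le Vh_b^{(0)}$. Since $|U|\le K_a+K_m$, the functions $h_b^{(0)}$, $h_b^{(1)}$ and $w_b$ all lie in $[M^{-1},M]$.

Fix $X$, and insert Eq.~\eqref{e.parity} on every bond with an endpoint outside $X$. Label the resulting terms by $\tau_b\in\{0,1\}$. In each term, the integral over the variables in $X$ factorizes over components, with factors
\begin{align}
\mathcal I_R=\int d\mu_R\,&\left(\epsilon^{|R|}+\zeta_R\right)\prod_{u\in R}O_u\prod_{b\subset R}w_b\nonumber\\
&\times\prod_{\substack{b=uv\\u\in R,\;v\notin R}}h_b^{(\tau_b)}\sin^{\tau_b}\!\varphi_u .
\end{align}
Each $\mathcal I_R$ is even in every outside angle $\varphi_v$, and does not depend on the outside $\Omega_v$. If all $\mathcal I_R\ge0$, the remaining integral is nonnegative by Eqs.~\eqref{e.O} and \eqref{e.rule}.

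\emph{Step 3: positivity of $\mathcal I_R$.}
For $u\in R$, let $n_u$ be the number of bonds leaving $R$ at $u$ with $\tau_b=1$, increased by one if $u\in\{x,y\}$. If $\sum_un_u$ is odd, reversing all $\varphi_u$ and $\Omega_u$ in $R$ shows that $\mathcal I_R=0$.

Suppose that $\sum_un_u$ is even. Pair up the sites with odd $n_u$, join each pair by a path in $R$, and add these paths modulo 2. This gives a set $E$ of bonds in $R$ such that $n_u+\deg_E(u)$ is even for every $u\in R$.

Consider the part of $\mathcal I_R$ that contains $\epsilon^{|R|}$. Integrate over the $\Omega_u$ with Eq.~\eqref{e.O}, and insert Eq.~\eqref{e.parity} on the inner bonds as well. All terms are nonnegative by Eq.~\eqref{e.rule}. We keep only the term whose inner bonds with $\tau_b=1$ are those of $E$.

In this term, at most $4|R|$ bonds contribute a factor of at least $M^{-1}$ each. Each site carries at most one bracket from Eq.~\eqref{e.O}. The power of $\sin\varphi_u$ is even and at most 5, so its angular average is at least $3/8$. This part of $\mathcal I_R$ is therefore at least
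\begin{equation}
\left(\frac{3\epsilon}{16M^4}\right)^{|R|}=\left(320\,M^4\right)^{-|R|}.
\end{equation}
By Eq.~\eqref{e.zeta} and $|O_u|\le5/4$, the part that contains $\zeta_R$ has modulus at most $(5M^4\sqrt\delta)^{|R|}$. The hypothesis now gives $\mathcal I_R\ge0$.
\end{proof}

No expansion in $K_a$ was made, so the proposition applies even when the atoms are critical.

\begin{proof}[Proof of Theorem~\ref{t.atom}]
Theorem~\ref{t.lock} with $N=1$ gives $G_m\ge\rho^4G_a^8$. We distinguish three ranges of temperature.

If $K_a>K_{\rm XY}$, then $G_a\ge1/(8r)$, and both correlations are bounded below by power laws.

If $K_a<K_{\rm Is}$, we use Eq.~\eqref{e.comp} and the inequality \eqref{e.main}, which is proved independently in Sec.~\ref{s.res}:
\begin{equation}
G_m\le G_m\big|_{C=\infty}\le G_a\big|_{C=\infty}\le G^{\rm Is}_{K_a}.
\end{equation}
Both correlations then decay exponentially.

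It remains to treat $K_{\rm Is}\le K_a\le K_{\rm XY}$, where $K_m=K_a/j$ and $\kappa=cK_a/j$. The bounds $2\Omega^2/\pi^2\le1-\cos\Omega\le\Omega^2/2$ imply $\int\Omega^4d\nu\le{\rm const}\times(1+\kappa)^{-2}$. Hence there are absolute constants $A_1,A_2$ with
\begin{equation}
M\le\frac{A_1}{1-4/j},\qquad\delta^2\le\frac{A_2}{j(j+c)}.
\end{equation}
Take $A=1600^4A_1^{32}A_2$. Under Eq.~\eqref{e.region}, Proposition~\ref{p.finite} applies and gives $\rho^4G_a^8\le G_m\le16G_a$ throughout this range.
\end{proof}

\section{Resonant regime: $j\sim1$}
\label{s.res}

In this section $C=\infty$, so that $G_m=G_{aa}$. For $j<4$ the weight $w$ has a second maximum at $\varphi=\pi$. We replace monotonicity of the weight by monotonicity of its Fourier coefficients.

Call a function $\sum_n\hat w_ne^{in\varphi}$ \emph{Fourier-monotone} if its coefficients are summable, even in $n$, and satisfy $\hat w_0\ge\hat w_1\ge\dots\ge0$. Such a function is a positive combination of the Dirichlet kernels $D_k=\sum_{|n|\le k}e^{in\varphi}$:
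\begin{equation}
w=\sum_{k\ge0}(\hat w_k-\hat w_{k+1})\,D_k,
\label{e.layer}
\end{equation}
where the series converges uniformly. Since $D_kD_l=\sum_{m=|k-l|}^{k+l}D_m$, sums, products and exponentials of Fourier-monotone functions are Fourier-monotone.

\begin{proposition}
\label{p.mono}
On any finite graph with positive Fourier-monotone bond weights, $\langle\cos n\varphi_{xy}\rangle$ is nonincreasing in $n\ge0$.
\end{proposition}

The proof reduces to a counting problem. Assign an integer capacity $k_b\ge0$ to each bond, and define
\begin{equation}
\mathcal N_k(n)=\int e^{-in\varphi_{xy}}\prod_{b=uv}D_{k_b}(\varphi_{uv})\prod_u\frac{d\varphi_u}{2\pi}.
\end{equation}
This is the number of integer flows of value $n$ from $x$ to $y$ that carry at most $k_b$ units, in either direction, on each bond $b$.

\begin{lemma}
\label{l.flow}
$\mathcal N_k(n+1)\le\mathcal N_k(n)$ for all $n\ge0$.
\end{lemma}

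We use the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. A homogeneous polynomial $\sum_\gamma p_\gamma z^\gamma$ with nonnegative coefficients is called denormalized Lorentzian (DL) if $\sum_\gamma p_\gamma z^\gamma/\gamma!$ is Lorentzian. Only three published properties are needed. They are Proposition~4.2, Proposition~4.6 and Lemma~4.7 of Ref.~\onlinecite{BLP}, the first two being due to Ref.~\onlinecite{BH}.
\begin{enumerate}
\item[(a)] A polynomial $\sum_lp_lz_1^lz_2^{d-l}$ with $p_l\ge0$ is DL if and only if $p_l^2\ge p_{l-1}p_{l+1}$ for all $l$ and the support of $(p_l)$ is an interval.
\item[(b)] A product of DL polynomials is DL.
\item[(c)] In a DL polynomial, the coefficient of a given power of one variable is DL in the other variables.
\end{enumerate}
The polynomial below is of the kind used to count contingency tables in Ref.~\onlinecite{BLP}, and Lorentzian methods were applied to integer flows in Refs.~\onlinecite{MS,LM}. The step we add is to combine them with Eq.~\eqref{e.layer}.

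\begin{proof}[Proof of Lemma~\ref{l.flow}]
By (a) and (b), the polynomial
\begin{equation}
P(z)=\prod_{b=uv}\;\sum_{l=-k_b}^{k_b}z_u^{k_b+l}z_v^{k_b-l}
\end{equation}
is DL. Let $d_u=\sum_{b\ni u}k_b$. Extracting the coefficient of $z_u^{d_u}$ for every $u\ne x,y$ leaves
\begin{equation}
\sum_n\mathcal N_k(n)\,z_x^{d_x+n}z_y^{d_y-n},
\end{equation}
which is DL by (c). By (a), the sequence $\mathcal N_k(n)$ is log-concave and supported on an interval. It is also even in $n$, because flows can be reversed, and $\mathcal N_k(0)\ge1$. Hence $\mathcal N_k(1)^2=\mathcal N_k(1)\mathcal N_k(-1)\le\mathcal N_k(0)^2$. The ratio $\mathcal N_k(n+1)/\mathcal N_k(n)$ is thus at most one at $n=0$, and it is nonincreasing on the support.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.mono}]
Insert Eq.~\eqref{e.layer} on every bond. With $Z$ the partition function,
\begin{equation}
Z\langle\cos n\varphi_{xy}\rangle=\sum_k\mathcal N_k(n)\prod_b\left(\hat w_{k_b}-\hat w_{k_b+1}\right).
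\end{equation}
The products are nonnegative and independent of $n$, so Lemma~\ref{l.flow} applies term by term.
\end{proof}

The sum over $k$ need not preserve log-concavity, but it does preserve monotonicity. This is why the coefficients $\hat w_n$ themselves are not required to be log-concave.

\begin{proof}[Proof of Theorem~\ref{t.res}]
The lower bound in Eq.~\eqref{e.main} is Eq.~\eqref{e.four}. For the upper bound, note that the weight \eqref{e.w} is proportional to $e^Q$, with
\begin{equation}
Q=\tfrac12K_a+K_a\cos\varphi+K_m\cos2\varphi.
\label{e.Q}
\end{equation}
The Fourier coefficients of $Q$ for $n=0,1,2$ are $K_a/2$, $K_a/2$ and $K_m/2$. If $j\ge1$, then $Q$ and $e^Q$ are Fourier-monotone. Appendix~\ref{a.mono} shows that $e^Q$ remains so under the weaker condition \eqref{e.cond}. Proposition~\ref{p.mono} then gives $G_m\le G_a$.

On the square lattice it remains to treat $10/11\le j<1$. If $K_a\ge2/5$, then $K_m/K_a\le11/10$ implies Eq.~\eqref{e.cond}, and Eq.~\eqref{e.main} holds. If $K_a<2/5$, then $K_m<0.44<K_{\rm Is}$. Raising $K_a$ to the value $K_m$, we find
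\begin{equation}
G_m\le G_m\big|_{K_a=K_m}\le G_a\big|_{K_a=K_m}\le G^{\rm Is}_{K_m}.
\end{equation}
Both correlations then decay exponentially.
\end{proof}

Condition \eqref{e.cond} is optimal to second order in the couplings. On a single bond with $K_m=K_a+\sigma K_a^2$, expanding the weight gives
\begin{equation}
G_a-G_m=\tfrac18(1-4\sigma)K_a^2+O(K_a^3),
\end{equation}
which is negative for $\sigma>1/4$ and small $K_a$. Likewise, for any fixed $j<1$ the difference $G_a-G_m=\frac12(K_a-K_m)+O(K_m^2)$ is negative at high temperature.

For $j\ge1$, Eq.~\eqref{e.main} gives $\xi_a/4\le\xi_m\le\xi_a$ and $\eta_a\le\eta_m\le4\eta_a$ at all temperatures. Since the graph is arbitrary, it also shows that in three dimensions atoms have long-range order exactly when molecules do.

The same proof covers the bond energy $-\sum_{n=1}^pJ_n\cos n\varphi$ with $J_1\ge\dots\ge J_p\ge0$. The correlations $G_n=\langle\cos n\varphi_{xy}\rangle$ then satisfy $G_{n+1}\le G_n$ and $G_{2n}\ge G_n^4$, so all harmonics have the same transition temperature.

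\section{Conclusions}
\label{s.concl}

We have shown that the merging of transitions observed in Ref.~\onlinecite{FRR} is exact far enough on the atomic side of the resonance, for every nonzero conversion strength. At infinite conversion strength it extends to $\Delta\ge10/21$. The range in which the equality $T_a=T_m$ is undecided for the $\varphi/2\varphi$ model is now $0.28\lesssim\Delta<10/21$, and it contains the numerical junction. We have also shown that molecules and atom pairs share their correlation length and exponent throughout the phase diagram.

Several questions remain open. Our inequalities do not identify the universality class of the merged transition, nor do they exclude a decay intermediate between exponential and algebraic, common to both species. The constant $A$ is extremely large, so Theorem~\ref{t.atom} does not reach the parameters simulated in Ref.~\onlinecite{FRR}. We conjecture, but have not proved, that the transitions are merged for all $j\ge1$ and all $c>0$. The obstacle is that at finite $C$ atoms and molecules carry two distinct currents, and Lemma~\ref{l.flow} counts only one.

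\appendix

\section{Proof of the parallelogram inequality}
\label{a.par}

Take two independent copies $\phi,\phi'$ with weight \eqref{e.ferro}. Substitute $\phi=\alpha+\beta$ and $\phi'=\alpha-\beta$. This map is a surjective homomorphism of the torus, so it preserves the normalized uniform measure. The joint weight becomes
\begin{equation}
e^{2\sum_kK_k\cos(k\cdot\alpha)\cos(k\cdot\beta)}=\sum_{\mathbf n}F_{\mathbf n}(\alpha)F_{\mathbf n}(\beta).
\end{equation}
Here $\mathbf n=(n_k)$ runs over families of nonnegative integers, the series converges uniformly, and
\begin{equation}
F_{\mathbf n}(\alpha)=\prod_k\sqrt{\frac{(2K_k)^{n_k}}{n_k!}}\,\cos^{n_k}(k\cdot\alpha).
\end{equation}
Each $F_{\mathbf n}$ is real and even, so its Fourier coefficients $\hat F_{\mathbf n}$ are real and even. Since $p\cdot\phi+q\cdot\phi'=(p+q)\cdot\alpha+(p-q)\cdot\beta$,
\begin{equation}
Z^2\,\Gamma(p)\Gamma(q)=\sum_{\mathbf n}\hat F_{\mathbf n}(p+q)\,\hat F_{\mathbf n}(p-q).
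\label{e.gram}
\end{equation}
For $q=0$ this reads $Z^2\Gamma(p)=\sum_{\mathbf n}\hat F_{\mathbf n}(p)^2$. The Cauchy-Schwarz inequality applied to Eq.~\eqref{e.gram} now gives Eq.~\eqref{e.par}.

\section{Positivity of $\Xi_X$}
\label{a.Xi}

Equation~\eqref{e.Xi} is the partition function of a gas of connected sets with negative activities $z_R=-\epsilon^{|R|}$. Two sets are incompatible, written $R\nsim R'$, if they meet or neighbor each other. The positivity of such gases at small activity is classical; see Ref.~\onlinecite{SS}.

We use the criterion of Koteck\'y and Preiss \cite{KP}: the partition function does not vanish if
\begin{equation}
\sum_{R'\nsim R}|z_{R'}|\,e^{|R'|}\le|R|\quad\text{for every }R.
\end{equation}
A set incompatible with $R$ contains one of at most $5|R|$ sites. At most $16^{n-1}$ connected sets of $n$ sites contain a given site, since each is traced by a walk of $2(n-1)$ steps around a spanning tree. The sum is therefore at most
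\begin{equation}
5|R|\sum_{n\ge1}16^{n-1}(e\epsilon)^n=\frac{5e}{60-16e}\,|R|<|R|.
\end{equation}
The criterion also holds for the activities $tz_R$ with $0\le t\le1$. The partition function is real, continuous and nonzero on this interval, and equals one at $t=0$. Hence $\Xi_X>0$.

\section{Fourier-monotonicity for $j<1$}
\label{a.mono}

Let $a=K_a/2$ and $s=K_m/K_a>1$. Condition \eqref{e.cond} reads $s\le7/4$ and $s\le1+a/2$. For the function $Q$ of Eq.~\eqref{e.Q}, direct multiplication gives
\begin{align}
Q/a={}&(1-s)D_1+sD_2,\\
Q^2/a^2={}&(2s^2-2s+1)D_0+D_1+D_2\nonumber\\
&+s(2-s)D_3+s^2D_4,\\
Q^3/a^3={}&D_0+3\left[1-s(s-1)^2\right]D_1\nonumber\\
&+(3s^3-3s^2+3s+2)D_2+(3s+1)D_3\nonumber\\
&+3sD_4+s^2(3-s)D_5+s^3D_6.
\end{align}
For $1<s\le7/4$ we have $s(s-1)^2\le63/64$, so all coefficients in $Q^2$ and $Q^3$ are nonnegative. Every power $Q^N$ with $N\ge2$ is a product of squares and cubes, and is therefore Fourier-monotone.

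In $1+Q+Q^2/2$, only the coefficient of $D_1$ can be negative. It equals $a(1-s+a/2)$, which is nonnegative by assumption. Thus
\begin{equation}
e^Q=\left(1+Q+\frac{Q^2}2\right)+\sum_{N\ge3}\frac{Q^N}{N!}
\end{equation}
is Fourier-monotone.

\end{document}
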